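# The Perturbed-Alexander Invariant, by Hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bar-Natan and van der Veen wrote the knot invariant $\rho_1$ as a quadratic expression in the entries of the inverse $G$ of an Alexander matrix, and proved its invariance with a computer check for each move. We give a short proof that needs no computer. It rests on one observation: the $2\times2$ block of $G$ just above a crossing is conjugate to the block just below it. Equality of traces allows crossings to be rotated. Equality of determinants gives two short forms of the crossing term, which settle the first two Reidemeister moves. Their average reduces the third move to the cancellation of one product against its negative.

**Contents.** 1. The Formulas. 2. Conjugation and the Crossing Term. 3. Proof of Theorem 1, the Invariance Theorem. 4. Some Context and a Few Lessons.

## 1. The Formulas

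This note is meant to be short, so we go straight to the definition of $\rho_1$, which is that of [BV1]. Section 2 simplifies the term attached to a crossing, Section 3 proves invariance, and Section 4 discusses earlier proofs and what we take from them. Apart from linear algebra, the only result we quote is Reidemeister's theorem with Polyak's list of oriented moves.

A *long knot diagram* $D$ is an oriented knot diagram that coincides with an upward vertical line outside a compact set. It is *upright* if both strands point upward at every crossing, which a planar isotopy can always arrange. At a positive crossing the over-strand then passes from left to right, and at a negative crossing from right to left.

The crossings cut $D$ into *edges*, and $k^+$ denotes the edge that follows $k$. The *rotation number* $\varphi_k\in\mathbb Z$ counts the passages of the tangent of $k$ through the rightward direction, with counterclockwise passages counted positively. We record a crossing as $X=(s,i,j)$, where $s=\pm1$ is its sign, $i$ is its incoming over-edge, and $j$ is its incoming under-edge. Put $\varphi(D)=\sum_k\varphi_k$ and $w(D)=\sum_X s$.

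With $E_{\alpha\beta}$ the matrix units indexed by edges, let

$$P=\sum_X\big(T^sE_{i,i^+}+(1-T^s)E_{i,j^+}+E_{j,j^+}\big),\qquad A=I-P.$$

At $T=1$ the matrix $A$ is unitriangular when the edges are ordered along the knot. So $A$ and all its principal submatrices are invertible over $\mathbb Q(T)$. The *Green function* is $G=(g_{\alpha\beta})=A^{-1}$, and we abbreviate $h_k=g_{kk}-\frac12$. Define

$$R_1(X)=s\Big(g_{ji}\,(g_{j^+j}+g_{jj^+}-g_{ij})-g_{ii}\,(g_{jj^+}-1)-\tfrac12\Big),\tag{1}$$

$$\sigma=\sum_XR_1(X)-\sum_k\varphi_kh_k,\qquad \Delta=T^{-(\varphi(D)+w(D))/2}\det A,\qquad \rho_1=\Delta^2\sigma.\tag{2}$$

Here $\Delta$ is the normalized Alexander polynomial. We will not need this fact, as the invariance of $\Delta$ comes out of the same proof.

**Theorem 1** ("Invariance", [BV1, Theorem 1]; proof in Section 3). *The value of $\rho_1$ on an upright long knot diagram depends only on the oriented knot that the diagram represents.*

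## 2. Conjugation and the Crossing Term

### 2.1. The Conjugation Lemma

Following [BV4], we allow *null vertices* at points where the knot heads upward. A null vertex cuts an edge into two edges $k$ and $k^+$ and adds $E_{k,k^+}$ to $P$. Formulas (1) and (2) still make sense, and Lemma 6 will show that $\sigma$ and $\Delta$ are unaffected. A *vertex* is a crossing or a null vertex.

At a crossing $(s,i,j)$ we write $t=T^s$. Row $j$ of the equation $G=I+PG$ says that

$$g_{j\beta}=\delta_{j\beta}+g_{j^+\beta},\tag{3}$$

and columns $i^+$ and $j^+$ of $G=I+GP$ say that

$$g_{\alpha i^+}=\delta_{\alpha i^+}+t\,g_{\alpha i},\qquad g_{\alpha j^+}=\delta_{\alpha j^+}+g_{\alpha j}+(1-t)\,g_{\alpha i}.\tag{4}$$

**Lemma 2** ("Conjugation"). *Choose any set of vertices, and let $\mathcal I$ and $\mathcal O$ be the corresponding lists of incoming and outgoing edges. Let $U=P_{\mathcal I\mathcal O}$. This matrix is block diagonal, with a block $\left(\begin{smallmatrix}t&1-t\\0&1\end{smallmatrix}\right)$ for each crossing and a block $(1)$ for each null vertex. Then*

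$$G_{\mathcal O\mathcal O}=U^{-1}\,G_{\mathcal I\mathcal I}\,U.$$

*Proof.* The rows $\mathcal I$ of $P$ vanish outside the columns $\mathcal O$, and the columns $\mathcal O$ vanish outside the rows $\mathcal I$. So the $(\mathcal I,\mathcal O)$ block of $PG=GP$ reads $UG_{\mathcal O\mathcal O}=G_{\mathcal I\mathcal I}U$. ∎

The lists $\mathcal I$ and $\mathcal O$ may overlap, as they do at a kink. Taking traces at a single vertex gives

$$h_k=h_{k^+}\ \text{ at a null vertex},\qquad h_i+h_j=h_{i^+}+h_{j^+}\ \text{ at a crossing}.\tag{5}$$

### 2.2. The Crossing Term

At a crossing $X=(s,i,j)$, take the incoming block of $G$ and subtract its second row from its first:

$$\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}g_{ii}-g_{ji}&g_{ij}-g_{jj}\\ g_{ji}&g_{jj}\end{pmatrix}.$$

Define $a^+,b^+,c^+,d^+$ in the same way, with $i^+,j^+$ in place of $i,j$.

**Lemma 3** ("Two Forms"). *We have $a^+=a$ and $d^+=d+(1-t)c$, and*

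$$R_1(X)=s\big(a-q-\tfrac12\big),\qquad\text{where}\qquad q=ad^++bc=ad+b^+c^+.\tag{6}$$

*In particular, $R_1(X)$ is determined by $s$ and the incoming block of $G$.*

*Proof.* Apply Lemma 2 to $X$ alone. In $UG_{\mathcal O\mathcal O}=G_{\mathcal I\mathcal I}U$, the difference of the two entries in the first column gives $ta^+=ta$. The lower right entry gives $d^+=d+(1-t)c$. Conjugate matrices have equal determinants, so $ad-bc=ad^+-b^+c^+$, and the two forms of $q$ agree.

By (3), $g_{j^+j}=d-1$ and $g_{jj^+}=d^+$. Also $g_{ij}=b+d$ and $g_{ii}=a+c$. So the bracket in (1) equals

$$c\,(d^+-1-b)-(a+c)(d^+-1)-\tfrac12=a-(ad^++bc)-\tfrac12.\qquad∎$$

### 2.3. A Run-Through

The trefoil diagram of [BV1] has crossings $(1,1,4)$, $(1,5,2)$, $(1,3,6)$, and its only nonzero rotation number is $\varphi_4=-1$. With $N=1-T+T^2$ we have $\Delta=N/T$ and $g_{44}=1/N$. The triples $(a,\,d^+,\,bc)$ at the three crossings are

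$$\Big(1,\ \frac1N,\ 0\Big),\qquad\Big(\frac{1-T}N,\ \frac1N,\ -\frac TN\Big),\qquad\Big(\frac1N,\ 1,\ 0\Big).$$

Formula (6) gives $\sigma=T^2/N^2-1$. Hence $\rho_1=1-\Delta^2=-T^2+2T-2+2T^{-1}-T^{-2}$, in agreement with [BV1].

## 3. Proof of Theorem 1, the Invariance Theorem

### 3.1. Common Elements

**Theorem 4** (Reidemeister, Polyak). *Two long knot diagrams represent the same oriented knot if and only if they are related by compactly supported planar isotopies and the following moves:*

- *R1, in its four oriented versions;*
- *R2 with oppositely directed strands, in its two versions;*
- *R3 with three positive crossings, which is the braid relation.*

This is Reidemeister's theorem for long knots (see [CDM, Chapter 1]) combined with [Po, Theorem 1.2]. The latter shows that these moves generate every oriented Reidemeister move within the disk where that move takes place.

**Lemma 5** ("Turning"). *Planar isotopic upright diagrams have the same $\sigma$ and the same $\Delta$.*

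*Proof.* Only the rotation numbers can differ. During the isotopy the two tangents at a crossing $X$ are never parallel, and both start and finish pointing upward. So they make the same number $m_X$ of full turns. The tangents near infinity do not move. Thus $\varphi_k$ changes by the value of $m$ at the head of $k$ minus its value at the tail, with $m=0$ at infinity. It follows that $\varphi(D)$ is unchanged, and that $\sum_k\varphi_kh_k$ changes by

$$\sum_Xm_X\,(h_i+h_j-h_{i^+}-h_{j^+}),$$

which is zero by (5). ∎

Next consider a disk whose boundary meets the diagram only at null vertices. A *flow* in the disk assigns a value $x_k$ to each edge inside it. Values pass through null vertices unchanged, and at each crossing

$$x_{i^+}=t\,x_i,\qquad x_{j^+}=x_j+(1-t)\,x_i.\tag{7}$$

Since $x_{i^+}+x_{j^+}=x_i+x_j$, the total flow leaving the disk equals the total flow entering it. As the next proof shows, the entering values may be chosen freely and determine the flow. The linear map from the entering values to the exiting values is the *transfer map* of the disk.

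**Lemma 6** ("Locality").

1. *Adding a null vertex changes neither $\sigma$ nor $\Delta$.*
2. *Suppose that two diagrams agree outside such a disk and have the same transfer map. Then their Green functions agree on all pairs of outside edges, so the outside crossings and edges contribute equally to $\sigma$. The two diagrams also have the same value of $\det A/\det A_{SS}$, where $S$ is the set of inside edges.*

*Proof.* For any partition of the edges into sets $F$ and $S$, the Schur complement formulas give

$$(G_{FF})^{-1}=I-P_{FF}-P_{FS}A_{SS}^{-1}P_{SF},\qquad \det A=\det A_{SS}\cdot\det (G_{FF})^{-1}.\tag{8}$$

For part 1, let the new vertex cut an edge into $k$ and $k^+$. Take $S=\{k\}$, and identify $k^+$ with the old edge. Then $A_{SS}=(1)$, and the first formula in (8) returns the old matrix $A$. So $\det A$ and the incoming block at each crossing are unchanged, and by Lemma 3 so is each $R_1(X)$. By (5) both pieces of the cut edge carry the old value of $h$, and their rotation numbers add up to the old one.

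For part 2, let $F$ be the set of outside edges. View the entering values as a row vector $x_F$. The flow equations are $x_S=x_FP_{FS}+x_SP_{SS}$, with the unique solution $x_S=x_FP_{FS}A_{SS}^{-1}$, and the exiting values are $x_SP_{SF}$. So $P_{FS}A_{SS}^{-1}P_{SF}$ is the transfer map padded with zeros. The two diagrams share this matrix and share $P_{FF}$, so (8) gives the claims. ∎

For each move below, we draw both sides upright in a disk, with the strands heading upward at its boundary, and we put null vertices at the boundary points. We then need only compare the transfer maps and the inside contributions to $\sigma$.

### 3.2. The Three Moves

We begin with R3, which takes the most room.

**Proposition 7.** *The two sides of R3 have the same transfer map and the same $\sigma$.*

*Proof.* Label the entering edges, and their strands, $1,2,3$ from left to right. Strand $1$ lies on top and strand $3$ underneath. The crossings occur in the order $12,13,23$ on the left side of the move and $23,13,12$ on the right side. All inside rotation numbers are zero. Put $u=1-T$.

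Passing strand $3$ under the other two multiplies their flow values by $T$, and adds $u$ times their sum to the value on strand $3$. This commutes with the crossing $12$, which acts linearly and preserves that sum. So the transfer maps agree. By Lemma 6, and Lemma 2 applied to the three null vertices at the entrance, the block $(g_{\alpha\beta})_{\alpha,\beta\in\{1,2,3\}}$ is the same on both sides.

*From matrices to polynomials.* Beside each crossing put a null vertex on the third strand, so that each side consists of three layers. Start with a column $p=(p_1,p_2,p_3)^{\mathsf T}$ and a row $x=(x_1,x_2,x_3)$ of commuting indeterminates. Carry them through each layer by $p\mapsto U^{-1}p$ and $x\mapsto xU$, with $U$ as in Lemma 2. Every inside edge $k$ receives linear forms $p_k$ and $x_k$, and at a crossing

$$x_{i^+}=Tx_i,\qquad x_{j^+}=x_j+ux_i,\qquad p_{j^+}=p_j,\qquad p_{i^+}-p_j=T^{-1}(p_i-p_j).$$

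A crossing therefore preserves each of

$$x_i+x_j,\qquad p_ix_i+p_jx_j,\qquad (p_i-p_j)\,x_i.\tag{9}$$

Define a $\mathbb Q(T)$-linear functional on polynomials of bidegrees $(1,1)$ and $(2,2)$ in these indeterminates by Wick's rule:

$$\langle p_\alpha x_\beta\rangle=g_{\alpha\beta},\qquad\langle p_\alpha p_\gamma x_\beta x_\delta\rangle=\langle p_\alpha x_\beta\rangle\langle p_\gamma x_\delta\rangle+\langle p_\alpha x_\delta\rangle\langle p_\gamma x_\beta\rangle,$$

for indices in $\{1,2,3\}$. This functional is the same on both sides of the move. By multilinearity, the second formula holds for arbitrary linear forms in $p$ and in $x$. By Lemma 2, $\langle p_kx_l\rangle=g_{kl}$ whenever $k$ and $l$ both enter, or both leave, the same layer.

To a crossing $X=(1,i,j)$ attach the polynomials

$$W_X=(p_i-p_j)\,x_i,\qquad Q_X=W_X\,p_j\,(x_j+x_{j^+}).$$

Then $\langle W_X\rangle=a$ and $\langle W_Xp_jx_j\rangle=ad+bc$. Since $W_X$ and $p_j$ are unchanged across $X$, also $\langle W_Xp_jx_{j^+}\rangle=ad^++b^+c^+$. So $\langle Q_X\rangle$ is the sum of the two forms of $q$ in (6), and

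$$R_1(X)=\langle W_X\rangle-\tfrac12\langle Q_X\rangle-\tfrac12.$$

It suffices to show that the polynomials $\sum W_X$ and $\sum Q_X$ are the same on both sides. Let primes denote the values just after the crossing $12$ on the left side, and put $W=(p_1-p_2)x_1=(p_1'-p_2')x_1'$.

*The crossing $12$.* On the left, $W_{12}=W$ and $Q_{12}=Wp_2(x_2+x_2')$. On the right, strands $1$ and $2$ have already passed over strand $3$. This multiplied their values of $x$ by $T$, and their values of $p-p_3$ by $T^{-1}$. So again $W_{12}=W$, while

$$Q_{12}=W\,\big(p_3+T^{-1}(p_2-p_3)\big)\,T(x_2+x_2')=W\,(p_2-up_3)(x_2+x_2').$$

The left value of $Q_{12}$ minus the right value is

$$u\,p_3\,W\,(x_2+x_2').\tag{10}$$

*The crossings $13$ and $23$.* Strand $3$ passes first under an edge $k$ and then under an edge $l$, where $(k,l)=(1',2')$ on the left and $(k,l)=(2,1)$ on the right. Its value of $p$ stays $p_3$. The two crossings have $W_k=(p_k-p_3)x_k$ and $W_l=(p_l-p_3)x_l$. By (9), both $W_k+W_l$ and $\xi=2x_3+u(x_k+x_l)$ are the same on the two sides. In particular $\sum W_X$ is the same.

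The factor $x_j+x_{j^+}$ equals $\xi-ux_l$ at the first crossing and $\xi+ux_k$ at the second. Hence

$$Q_{13}+Q_{23}=p_3\,\xi\,(W_k+W_l)+u\,p_3\,(p_l-p_k)\,x_kx_l.$$

The first term is the same on both sides. The product $(p_l-p_k)x_kx_l$ equals $-Wx_2'$ on the left and $Wx_2$ on the right. So the left value of $Q_{13}+Q_{23}$ minus the right value is $-u\,p_3\,W\,(x_2+x_2')$, which cancels (10). ∎

**Proposition 8.** *The two sides of an R2 move with oppositely directed strands have the same transfer map and the same $\sigma$.*

*Proof.* On the side with crossings, let the over-strand run straight up along edges $i,i^+,i^{++}$, and let the under-strand have edges $j,j^+,j^{++}$. The lower crossing is $X_1=(s,i,j^+)$ and the upper one is $X_2=(-s,i^+,j)$. The two signs $s$ give the two versions of the move. Put $t=T^s$.

The edge $j^+$ leaves $X_2$ heading up, turns back, and enters $X_1$ heading up. It turns clockwise if $s=1$ and counterclockwise if $s=-1$. So $\varphi_{j^+}=-s$, and the other inside edges have rotation number $0$. On the side without crossings, the under-strand is a single edge with the same total rotation $-s$.

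The flow on the over-strand is multiplied by $t$ and then by $t^{-1}$, and the total flow is conserved. So on both sides each strand exits with the value it entered with, and the transfer maps agree. By Lemma 6 and (5), the side without crossings has inside contribution $sh_j$. We must show that

$$R_1(X_1)+R_1(X_2)+sh_{j^+}=sh_j.\tag{11}$$

Compare the outgoing edges $(i^+,j^{++})$ of $X_1$ with the incoming edges $(i^+,j)$ of $X_2$, using subscripts $1$ and $2$ for the quantities of Lemma 3. By (3), rows $j$ and $j^{++}$ of $G$ agree outside columns $j$ and $j^+$. Hence

$$a_1=a_1^+=a_2,\qquad c_1^+=c_2,\qquad b_1^+-b_2=(g_{i^+j^{++}}-g_{i^+j})-(g_{jj^{++}}-g_{jj}).$$

For $\alpha\notin\{j^+,j^{++}\}$, the rules (4) give

$$g_{\alpha j^{++}}-g_{\alpha j}=(1-t)\,g_{\alpha i}+(1-t^{-1})\,g_{\alpha i^+}=(1-t^{-1})\,\delta_{\alpha i^+},$$

so $b_1^+-b_2=1-t^{-1}$. Also $d_1=g_{j^+j^+}=d_2^+$. Now use the second form of $q$ at $X_1$ and the first form at $X_2$:

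$$q_1-q_2=(a_1d_1+b_1^+c_1^+)-(a_2d_2^++b_2c_2)=(1-t^{-1})\,c_2=d_2^+-d_2=h_{j^+}-h_j.$$

Since $R_1(X_1)+R_1(X_2)=-s(q_1-q_2)$, this proves (11). ∎

**Proposition 9.** *The two sides of an R1 move have the same transfer map and the same $\sigma$.*

*Proof.* The disk has one entrance and one exit, so both transfer maps are the identity by conservation of flow. The straight side has inside contribution $0$. On the side with the kink, let the crossing be $X=(s,i,j)$. The loop is the only inside edge that rotates, and there are two cases.

If the strand passes under first, the loop is $i=j^+$ and $\varphi_i=s$. By (3), $a=0$, $b=-1$ and $c=g_{ii}$. The first form in (6) gives $q=-g_{ii}$, so $R_1(X)=sh_i=\varphi_ih_i$.

If the strand passes over first, the loop is $j=i^+$ and $\varphi_j=-s$. By (3), $a=a^+=1$ and $b^+=0$. The second form in (6) gives $q=g_{jj}$, so $R_1(X)=-sh_j=\varphi_jh_j$.

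In both cases the inside contribution is $0$. ∎

*Proof of Theorem 1.* By Lemma 5, $\sigma$ and $\Delta$ are defined on planar isotopy classes of long knot diagrams. Suppose that two diagrams differ by one of the moves in Theorem 4. Apply a planar isotopy to both, so that the move looks as described above and all other crossings are upright. By Lemma 6 and Propositions 7–9, the two diagrams have the same $\sigma$ and the same $\det A/\det A_{SS}$.

It remains to compare $\Delta$. Order the inside edges from the top strand to the bottom strand, and along each strand by its orientation. Then $P_{SS}$ is strictly upper triangular, except for the diagonal entry $1-T^s$ on the loop of a kink that passes under first. Adding such a kink multiplies $\det A$ by $T^s$ and increases $\varphi(D)+w(D)$ by $2s$. Every other move preserves both $\det A$ and $\varphi(D)+w(D)$. So $\Delta$ is invariant, and hence so is $\rho_1=\Delta^2\sigma$. ∎

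## 4. Some Context and a Few Lessons

The invariant goes back to the work of Rozansky and Overbay on the expansion of the coloured Jones polynomial [Ro, Ov]. Bar-Natan and van der Veen reached it through quantum algebra [BV2, BV3], and then gave formulas (1) and (2) and Theorem 1 in [BV1].

The proof in [BV1] treats six upright moves. For each of them it substitutes linear relations among the $g_{\alpha\beta}$ into the local terms and has Mathematica compare the results. The authors remark that these substitutions could also be carried out by hand. Their two-variable invariant $\theta$ is handled along the same lines, with longer formulas [BV4]. Murugesan's identification of $\rho_1$ with a specialization of $-\theta$ [Mu] gives another route to Theorem 1, which passes through the invariance of $\theta$.

Much of our setting is borrowed.

- The plan of separating the inside of a move from the outside is that of [BV1], and (3) and (4) are among the "$g$-rules" of that paper. Null vertices come from [BV4].
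- The matrices $U$ are Burau's [Bu], and flows are the random walks of Jones and of Lin, Tian and Wang [Jo, LTW].
- Lemma 6 is a Schur complement version of the relative invariance of the Green function in [BV1, BV4], and of Boninger's contraction of Markov chains [Bo].
- That $R_1$ can be written in terms of the incoming edges alone also appears in [Mu].
- That the crossing term comes from a quartic polynomial in variables $p$ and $x$ is explained in [BV1, Section 4], and its Gaussian form is the subject of [BN].
- Splitting R3 into the crossing $12$ and the pair $13,23$ imitates Drinfel'd's derivation of the Yang–Baxter equation from quasitriangularity [Dr].

As far as we know, the new ingredients are the use of Lemma 2, the two forms (6), and the short verifications that follow from them. We draw three lessons.

1. The "swirl" move of [BV1] needs no separate computation. Invariance under it is the invariance of the trace under conjugation.

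2. Formula (6) has a symmetry that (1) conceals. Its quadratic part $q$ is the average of the permanents $ad+bc$ and $a^+d^++b^+c^+$ on the two sides of the crossing. Permanents obey Wick's rule, and this is why R3 reduces to an identity between products of commuting linear forms.

3. The rotation term in (2) is forced by kinks. Proposition 9 shows that the crossing term of a kink equals $\varphi_kh_k$ for its loop $k$, and Proposition 8 shows that the same correction repairs R2.

The argument is still diagrammatic. It does not supply the topological interpretation of $\rho_1$ asked for in [BV1].
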